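# Stability in Trading Networks Is Inherently Sequential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under full substitutability, trail-stable outcomes of trading networks exist and can be found in polynomial time. We ask whether agents who act simultaneously can find them much faster. We show that the problem is $\mathsf P$-complete, even in a supply chain where the laws of aggregate demand and supply hold and every firm's choice is computed by a circuit of polylogarithmic depth. With inputs given by such circuits, the same is true of school choice with one type-specific quota per school, of competitive equilibrium with two gross substitutes buyers, of matroid intersection, and of submodular minimization with unit marginal values. Finally, we show unconditionally that a mechanism that learns preferences from polynomially many choices per round needs $\Omega(m^{2/5}/\log m)$ rounds in networks with $m$ contracts.

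## 1 Introduction

Deferred Acceptance (Gale and Shapley, 1962) is both an algorithm and a model of how a market settles down: agents make offers, some offers are rejected, and the rejections prompt new offers. The process ends after polynomially many steps, but one rejection can set off a chain that runs through the whole market. Are such long chains a defect of this algorithm, or a feature of stability itself?

The question matters for the choice of a solution concept in *trading networks*, where firms sign bilateral contracts with their suppliers and their buyers. Fleiner, Jankó, Schlotter, and Teytelboym (2018) showed that deciding the existence of *stable* outcomes in these networks is $\mathsf{NP}$-hard. Following Papadimitriou (2007), they argued that a credible solution concept should be efficiently computable. They therefore recommended *trail stability* (Fleiner, Jankó, Tamura, and Teytelboym, 2016), for which a generalized Deferred Acceptance algorithm is available. But a market has as many processors as it has participants. To know whether a large market can clear quickly, we need the *parallel* complexity of stability.

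Under full substitutability alone, the answer is easy. A firm that sells two outputs whenever it buys one input can copy a signal, and a network of such firms can evaluate any monotone circuit. The *laws of aggregate demand and supply* forbid copying. These laws underlie the rural hospitals theorem and strategy-proofness (Hatfield and Milgrom, 2005; Hatfield and Kominers, 2012), so they define the domain that matters most for market design.

The absence of copying is also why the marriage problem has resisted classification. It is complete for the class $\mathsf{CC}$ of comparator circuits, which is conjectured to be strictly smaller than $\mathsf P$ (Mayr and Subramanian, 1992; Subramanian, 1994; Cook, Filmus, and Lê, 2014). It can be solved in parallel time about $\sqrt m$, where $m$ is the total length of the preference lists (Feder, Megiddo, and Plotkin, 2000).

In this paper, we show that the laws of aggregate demand and supply do not make stability parallelizable. Finding a trail-stable outcome is $\mathsf P$-complete even when these laws hold and each firm can solve its own choice problem in polylogarithmic parallel time (Theorem 2). Our firms are arranged in a line. Each intermediary behaves as in the flow networks of Fleiner (2014), except that it faces one quota. The result does not depend on the solution concept, and it is robust: it is just as hard to arrange an $m^{-\delta}$ fraction of the stable volume of trade, where $m$ is the number of contracts (Corollary 1).

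We then turn to classical markets. Stable matching is $\mathsf P$-complete in school choice with a common priority order, lists of length two, and one quota per school (Theorem 3). Competitive equilibrium is $\mathsf P$-complete with two gross substitutes buyers, and so are matroid intersection and submodular minimization with unit marginal values (Theorem 4). By contrast, bipartite matching is in $\mathsf{NC}$ (Chatterjee et al., 2026), and linear matroid intersection has a randomized $\mathsf{NC}$ algorithm (Narayanan, Saran, and Vazirani, 1994). In all our completeness results, preferences are given by circuits rather than by lists. We do not settle the marriage problem itself.

The closest earlier results concern oracles. Building on Balkanski and Singer (2020), Chakrabarty, Chen, and Khanna (2021) showed that matroid intersection and submodular minimization need about $m^{1/3}$ rounds of queries. Their instances conceal a random partition, which an algorithm could read off if it were shown how the oracle works. Our completeness results apply to algorithms that see the full description of every agent. We also prove an oracle bound for trail stability, with exponent $2/5$ (Theorem 5).

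Our reduction combines such concealed sets with an idea of Dobzinski and Vondrák (2012). They used list-decodable codes to hide a satisfying assignment in a submodular function, and so turned query lower bounds into $\mathsf{NP}$-hardness. We use a chain of concealed sets, one for each step of a computation, and let each set encode the whole computation up to that step. Adjacent sets can then be computed from each other in parallel. A firm needs to know its two sets only when an offer is lopsided, and in that case the offer itself reveals them.

Section 2 presents the model and quota-based choice functions. Section 3 treats trail stability (3.1), two-sided markets (3.2), competitive equilibrium (3.3), and oracles (3.4). Section 4 poses an open question, and Section 5 concludes.

## 2 Model

We use the model of Fleiner, Jankó, Tamura, and Teytelboym (2016).

### 2.1 Ingredients

A *trading network* consists of a finite set $F$ of firms and a set $X$ of $m$ contracts. Contract $x$ has a seller $s(x)$ and a different buyer $b(x)$. It is *upstream* for its buyer and *downstream* for its seller. For $A\subseteq X$, let $A_f$ be the set of contracts in $A$ that involve $f$. A *terminal seller* has no upstream contracts, and a *terminal buyer* has no downstream contracts. The network is *acyclic* if the directed multigraph with arcs $s(x)\to b(x)$ is acyclic.

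Firm $f$ has a choice function $C^f$. When offered upstream contracts $Y$ and downstream contracts $Z$, it chooses $C^f_B(Y|Z)\subseteq Y$ and $C^f_S(Z|Y)\subseteq Z$, and rejects the others. An *outcome* is a set $A\subseteq X$. It is *acceptable* if $C^f(A_f)=A_f$ for every $f$. A set $W$ is *$(A,f)$-acceptable* if $W_f\subseteq C^f(A_f\cup W_f)$.

A table for a choice function has exponential size, so we represent choice functions by Boolean circuits of bounded fan-in. A circuit is *shallow* if it has size at most $m^\kappa$ and depth at most $(\log m)^\kappa$, where $\kappa$ is a sufficiently large absolute constant. Properties of the represented functions, such as substitutability, are promised.

A problem is *$\mathsf P$-complete* if it can be solved in polynomial time and every problem in $\mathsf P$ reduces to it in logarithmic space. Unless $\mathsf P=\mathsf{NC}$, such a problem cannot be solved in polylogarithmic time with polynomially many processors (Greenlaw, Hoover, and Ruzzo, 1995).

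### 2.2 Assumptions on choice functions

**Definition 1** (Ostrovsky, 2008). $C^f$ is *fully substitutable* if the following two conditions hold.

1. A rejected upstream contract remains rejected when $Y$ grows or $Z$ shrinks.
2. A rejected downstream contract remains rejected when $Z$ grows or $Y$ shrinks.

**Definition 2** (Hatfield and Kominers, 2012). $C^f$ satisfies the *laws of aggregate demand and supply* (LAD/LAS) if $|C^f_B(Y|Z)|-|C^f_S(Z|Y)|$ weakly increases when $Y$ grows and weakly decreases when $Z$ grows.

We also assume the *irrelevance of rejected contracts* (IRC): withdrawing rejected contracts does not change the choice. We call a choice function *regular* if it satisfies full substitutability, LAD/LAS, and IRC.

### 2.3 Special case: quota-based choice functions

Let $H\subseteq E$ be finite sets and let $q\le d$ be nonnegative integers. The *quota matroid* on $E$ with *capacity* $d$ and *quota* $q$ on $H$ has as independent sets those $I$ with $|I|\le d$ and $|I\cap H|\le q$. Its rank function is
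$$\rho(W)=\min\{|W|,\ d,\ |W\setminus H|+q\}.\tag{2.1}$$
The *greedy basis* of an ordered list consists of the elements that are not spanned by their predecessors.

A terminal buyer is *quota-based* if she lists the offered contracts in order of preference and chooses their greedy basis in a quota matroid. Her choice function is regular, because spans and ranks are monotone and removing elements outside the greedy basis does not change it. She keeps all of an offered set exactly when it is independent.

Now consider an intermediary with upstream contracts $U$ and downstream contracts $V$. She has a linear preference order on each of these sets, and a quota matroid on $U\cup V$ of which $V$ is a basis. Call $(Y,Z)$ *feasible* if $Y\cup(V\setminus Z)$ is a basis. One may think of the basis as her inventory: she starts with $V$, buys $Y$, and sells $Z$.

**Definition 3.** An intermediary is *quota-based* if she responds to an offer $(Y,Z)$ as follows. She lists $V\setminus Z$, then $Y$ from best to worst, and then $Z$ from worst to best. If $B$ is the greedy basis of this list, she buys $Y\cap B$ and sells $Z\setminus B$.

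When $H=\emptyset$, she takes her $\min\{|Y|,|Z|\}$ best contracts on each side. This is the flow-based choice function of Fleiner, Jankó, Schlotter, and Teytelboym (2018).

**Lemma 1.** The choice function of a quota-based intermediary is regular. She chooses all of $(Y,Z)$ if and only if $(Y,Z)$ is feasible.

*Proof.* The list contains the basis $V$ and begins with the independent set $V\setminus Z$. So $B$ is a basis containing $V\setminus Z$, and the chosen pair is feasible. If $(Y,Z)$ is itself feasible, then $B=Y\cup(V\setminus Z)$ and everything is chosen. Feasible pairs have equally many contracts on the two sides, which gives LAD/LAS.

Order $U$ from best to worst, followed by $V$ from worst to best. Then $B$ is the lexicographically first basis with $V\setminus Z\subseteq B\subseteq Y\cup V$. These bases correspond to the feasible pairs contained in the offer. The firm therefore maximizes a fixed strict order over feasible pairs, which gives IRC.

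Finally, $y\in Y$ is rejected if and only if it is spanned by
$$(V\setminus Z)\cup\{y'\in Y: y'\text{ is better than }y\},\tag{2.2}$$
and $z\in Z$ is rejected if and only if it is *not* spanned by
$$(V\setminus Z)\cup Y\cup\{z'\in V: z'\text{ is worse than }z\}.\tag{2.3}$$
Both sets grow when $Y$ grows or $Z$ shrinks. This is full substitutability. ∎

## 3 Solution concepts and their parallel complexity

### 3.1 Trail stability

**Definition 4.** An acceptable outcome $A$ is *stable* if no nonempty set $W\subseteq X\setminus A$ is $(A,f)$-acceptable for every firm $f$.

**Definition 5.** An acceptable outcome $A$ is *trail-stable* if there is no sequence $x_1,\dots,x_M$ of distinct contracts outside $A$, with $b(x_{i-1})=s(x_i)$ for $1<i\le M$, such that

1. $\{x_1\}$ is $(A,s(x_1))$-acceptable,
2. $\{x_{i-1},x_i\}$ is $(A,s(x_i))$-acceptable for $1<i\le M$, and
3. $\{x_M\}$ is $(A,b(x_M))$-acceptable.

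Such a sequence is a *locally blocking trail*.

We rely on the following known facts.

**Theorem 1** (Fleiner, Jankó, Tamura, and Teytelboym, 2016; Hatfield and Kominers, 2012). Suppose that choice functions are regular. Then a trail-stable outcome exists and can be found in polynomial time, given access to the choice functions. If the network is acyclic, then trail-stable and stable outcomes coincide, and each terminal buyer signs the same number of contracts in all of them.

Given shallow circuits, trail stability can be *verified* in $\mathsf{NC}$. One tests all single contracts and all pairs at once, and then solves a reachability problem. Our main result says that *finding* an outcome is much harder.

An instance of the problem **Volume** is an acyclic trading network with one terminal buyer, shallow circuits for its regular choice functions, and an integer $k$. The answer is YES if the terminal buyer signs at least $k$ contracts in a trail-stable outcome.

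**Theorem 2.** Volume is $\mathsf P$-complete. This holds even if the firms form a line that begins with a terminal seller who accepts every contract, and all the other firms are quota-based.

Hence, unless $\mathsf P=\mathsf{NC}$, neither trail-stable nor stable outcomes can be found in polylogarithmic parallel time with polynomially many processors.

#### 3.1.1 A code that can be decoded in parallel

We use a Reed–Solomon code concatenated with a Hadamard code, together with Sudan's (1997) list-decoding method. Both are standard. We give the argument because we need the decoder to be shallow.

Let $\ell$ and $u$ be positive integers and let $p\ge 64u^4\ell$ be a prime. Put $a=\lceil\log_2p\rceil$, $J=\mathbb F_p\times\{0,1\}^a$, and $n=|J|$. Identify each element of $\mathbb F_p$ with its $a$-bit expansion. For $h\in\{0,1\}^\ell$, let $P_h(\xi)=\sum_i h_i\xi^{i-1}\in\mathbb F_p[\xi]$. Define the codeword $c(h)\in\{0,1\}^J$ by
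$$c(h)_{\alpha,\beta}=\langle P_h(\alpha),\beta\rangle \bmod 2 .$$

**Lemma 2.** There are circuits of size $n^{O(1)}$ and depth $(\log n)^{O(1)}$, constructible in space $O(\log n)$, that perform the following tasks.

1. Given $h$, compute $c(h)$.
2. Given $w\in\{-1,0,1\}^J$, compute a list that contains every $h$ with $\sum_{j\in J}w_j(-1)^{c(h)_j}\ge n/u$.

*Proof.* The first task is polynomial evaluation. For the second, put
$$\hat w_\alpha(\gamma)=2^{-a}\sum_{\beta}w_{\alpha,\beta}(-1)^{\langle\gamma,\beta\rangle},\qquad G=\Big\{(\alpha,\gamma)\in\mathbb F_p^2:\hat w_\alpha(\gamma)\ge \tfrac1{2u}\Big\}.$$
By Parseval's identity, $|G|\le4u^2p$.

Suppose that $h$ satisfies the inequality in the statement. Then the average of $\hat w_\alpha(P_h(\alpha))$ over $\alpha$ is at least $1/u$. Each term is at most 1, so $(\alpha,P_h(\alpha))\in G$ for at least $p/(2u)$ values of $\alpha$.

Find a nonzero polynomial $Q(\xi,\eta)$ that vanishes on $G$, with degree less than $\lceil p/(4u)\rceil$ in $\xi$ and at most $16u^3$ in $\eta$. One exists, because this homogeneous linear system has more than $4u^2p$ unknowns. The polynomial $Q(\xi,P_h(\xi))$ has degree less than $p/(4u)+16u^3\ell\le p/(2u)$. It has at least $p/(2u)$ roots, so it is zero.

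Let $Q_i$ be the $i$-th derivative of $Q$ in $\eta$. The degree of $Q$ in $\eta$ is less than $p$, so the last nonzero derivative is a polynomial in $\xi$ alone. Hence there is an $i$ with $Q_i(\xi,P_h)=0$ and $Q_{i+1}(\xi,P_h)\ne0$. The latter polynomial has degree less than $p$, so it is nonzero at some $\alpha\in\mathbb F_p$.

Starting from the constant polynomial $\gamma=P_h(\alpha)$, apply Newton's iteration
$$P\ \longleftarrow\ P-\frac{Q_i(\xi,P)}{Q_{i+1}(\xi,P)}\pmod{(\xi-\alpha)^\ell}.$$
The denominator is invertible, and each step doubles the order to which $P$ agrees with $P_h$ at $\alpha$. After $\lceil\log_2\ell\rceil$ steps, $P=P_h$. The decoder runs this iteration in parallel for all triples $(i,\alpha,\gamma)$ with $Q_i(\alpha,\gamma)=0\ne Q_{i+1}(\alpha,\gamma)$. It lists the results whose coefficients lie in $\{0,1\}$.

Since $p\le n$, field operations can be done by table lookup. Finding a nonzero solution of a linear system over $\mathbb F_p$ is in uniform $\mathsf{NC}$ (Borodin, von zur Gathen, and Hopcroft, 1982; Mulmuley, 1987). So are the polynomial and power series operations in a Newton step, and there are only logarithmically many steps. ∎

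#### 3.1.2 The reduction

*Proof of Theorem 2.* Volume is solvable in polynomial time by Theorem 1. We reduce from the circuit value problem, which is $\mathsf P$-complete (Ladner, 1975).

Let $\Gamma$ be a circuit with gates $1,\dots,\ell$, where $\ell\ge2$. Each gate is a constant, or the AND, OR, or NOT of earlier gates. We must determine the value of gate $\ell$, which we call the output.

For $0\le t\le\ell$, the *history* $h^t\in\{0,1\}^\ell$ consists of the values of the first $t$ gates, followed by zeros. Histories have two useful properties.

- **(H1)** Whether a given string equals $h^t$ can be tested in logarithmic depth. One checks each of its first $t$ bits against the gate's input bits in the same string, and checks that the remaining bits are zero.
- **(H2)** Each of $h^{t-1}$ and $h^t$ can be computed from the other in constant depth, since they differ at most in bit $t$.

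Let $u$ be the least power of two with $u\ge32\ell^2$, and let $p$ be the least prime with $p\ge64u^4\ell$. Take $J$, $n$, and $c$ as in Lemma 2, and put $\theta=n/u$. Then $n$ is even and polynomial in $\ell$, and $\theta$ is an integer with
$$\theta\le \frac{n}{32\ell^2}.\tag{3.1}$$

**The network.** The firms are $f_0,\dots,f_{\ell+1}$. Let $X_t$ be the set of contracts sold by $f_t$ to $f_{t+1}$. For $1\le t\le\ell$, let $X_t$ be a copy of $J\times\{0,1\}$. Its *premium* contracts are
$$S_t=\{(j,c(h^t)_j):j\in J\}.$$
Let $X_0=S_0$ be a copy of $J\times\{0\}$. This agrees with the formula above, because $c(h^0)=0$. Each layer has $n$ premium contracts, and $m=n+2n\ell$.

The firms choose as follows, with all preference orders fixed arbitrarily.

- The terminal seller $f_0$ accepts every contract.
- For $1\le t\le\ell$, firm $f_t$ is a quota-based intermediary. Her matroid $M_t$ on $X_{t-1}\cup X_t$ has capacity $2n$ and quota $n+\theta$ on $S_{t-1}\cup S_t$. The set $X_t$ is a basis, as required.
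- The terminal buyer $f_{\ell+1}$ is quota-based. Her matroid $M_{\ell+1}$ on $X_\ell$ has capacity $n$. Her quota on $S_\ell$ is $n$ if $\Gamma$ outputs 1, and $n/2+\theta$ if $\Gamma$ outputs 0.

We set $k=n$. All choice functions are regular. A pair $(Y,Z)$ is feasible for the intermediary $f_t$ exactly when
$$|Y|=|Z|\quad\text{and}\quad|Y\cap S_{t-1}|\le|Z\cap S_t|+\theta.\tag{3.2}$$
In words, all but $\theta$ of her premium inputs must leave as premium outputs.

The definition of the network mentions the histories and the output of $\Gamma$, which the reduction does not know. The next claim shows that it does not need to know them.

**Claim 1.** Shallow circuits for the rank functions of $M_1,\dots,M_{\ell+1}$, and for all the choice functions, can be constructed from $\Gamma$ in logarithmic space.

For a set $W$ of contracts and a layer $s$, define $w^s\in\{-1,0,1\}^J$ by
$$w^s_j=\mathbf 1[(j,0)\in W\cap X_s]-\mathbf 1[(j,1)\in W\cap X_s].$$
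Then
$$\sum_jw^s_j(-1)^{c(h^s)_j}=|W\cap S_s|-|W\cap(X_s\setminus S_s)|.\tag{3.3}$$

Fix $1\le t\le\ell$ and write $H=S_{t-1}\cup S_t$. On input $W\subseteq X_{t-1}\cup X_t$, the rank circuit applies the decoder of Lemma 2 to $w^{t-1}$ and to $w^t$. Using (H1), it searches the first list for $h^{t-1}$ and the second list for $h^t$.

- If it finds either history, it computes the other by (H2). It then encodes both to obtain $H$, and evaluates (2.1).
- If it finds neither, it outputs $\min\{|W|,2n\}$.

The answer in the first case is correct. Suppose that the answer in the second case were wrong. By (2.1), we would have $|W\setminus H|+n+\theta<\min\{|W|,2n\}$, that is,
$$|W\cap H|>n+\theta\quad\text{and}\quad|W\setminus H|<n-\theta .$$
Then $|W\cap H|-|W\setminus H|>2\theta$. So the quantity (3.3) exceeds $\theta=n/u$ for $s=t-1$ or for $s=t$. By Lemma 2, the circuit would have found $h^s$, a contradiction.

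The rank circuit for $M_{\ell+1}$ searches for $h^\ell$ in the same way. If it succeeds, it knows both $S_\ell$ and the output of $\Gamma$, and it evaluates (2.1). Otherwise it outputs $\min\{|W|,n\}$. This could be wrong only if the quota were $n/2+\theta$, with $|W\cap S_\ell|>n/2+\theta$ and $|W\setminus S_\ell|<n/2-\theta$. But then (3.3) would exceed $\theta$, and the search would have succeeded.

By (2.2) and (2.3), an intermediary decides on each contract by comparing two ranks. The same is true of the terminal buyer. These comparisons run in parallel. The circuits use only the circuits of Lemma 2, counting, and the wiring of $\Gamma$, so they can be written down in logarithmic space. This proves Claim 1.

For an acceptable outcome $A$, write $A_t=A\cap X_t$. By Lemma 1 and (3.2), all the sets $A_t$ have the same size $v\le n$, which we call the *volume*. Moreover, $|A_t\setminus S_t|\le|A_{t-1}\setminus S_{t-1}|+\theta$. Since $A_0\subseteq S_0$, it follows that
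$$|A_\ell\setminus S_\ell|\le\ell\theta.\tag{3.4}$$

**Claim 2.** If $\Gamma$ outputs 0, every acceptable outcome has volume at most $9n/16$. If $\Gamma$ outputs 1, every trail-stable outcome has volume $n$. In both cases, every trail-stable outcome has volume at least $n/2$.

If $\Gamma$ outputs 0, the terminal buyer's quota gives $|A_\ell\cap S_\ell|\le n/2+\theta$. By (3.4) and (3.1),
$$v\le n/2+(\ell+1)\theta\le9n/16 .$$

Now let $A$ be acceptable, and suppose either that $v<n/2$, or that $v<n$ and $\Gamma$ outputs 1. For each $0\le t\le\ell$, pick a contract $x_t\in S_t\setminus A_t$, and add all these contracts to $A$. For each intermediary, both sides of both conditions in (3.2) rise by one, so her contracts remain feasible. The terminal buyer's $v+1$ contracts respect her capacity and her quota. Every firm therefore chooses all of its old and new contracts. Thus $x_0,\dots,x_\ell$ is a locally blocking trail, and $A$ is not trail-stable. This proves Claim 2.

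By Claim 1, we have constructed an instance of Volume in logarithmic space. By Claim 2, its answer is YES if and only if $\Gamma$ outputs 1. ∎

The blocking trail in Claim 2 visits each firm once, and every firm welcomes it in full. The proof therefore also covers path-or-cycle stability and weak trail stability, as defined by Fleiner, Jankó, Schlotter, and Teytelboym (2018). In fact, the difficulty persists if we drop stability altogether and ask only for a modest amount of voluntary trade.

**Corollary 1.** There is a constant $\delta>0$ with the following property. Unless $\mathsf P=\mathsf{NC}$, no $\mathsf{NC}$ algorithm finds, in every instance of Volume, an acceptable outcome in which the terminal buyer signs at least $m^{-\delta}$ times as many contracts as in a trail-stable outcome.

*Proof.* In the network above, $m$ is polynomial in $\ell$, so we can choose $\delta$ with $m^\delta\le\ell$. By Claim 2 and (3.1), the outcome found by such an algorithm has volume
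$$v\ge \frac{n}{2\ell}\ge(2\ell+1)\theta .$$
By (3.4), $|A_\ell\cap S_\ell|-|A_\ell\setminus S_\ell|\ge v-2\ell\theta\ge\theta$. Using (3.3), Lemma 2, and (H1), we recover $h^\ell$ from $A_\ell$ in $\mathsf{NC}$. Its last bit is the output of $\Gamma$. ∎

### 3.2 Two-sided markets

The next two results use the matroids of Section 3.1.2 in a different way.

**Lemma 3.** The ranks of $M_1,\dots,M_{\ell+1}$ add up to $m$. The set $X$ can be partitioned into sets $I_1,\dots,I_{\ell+1}$, with $I_t$ independent in $M_t$, if and only if $\Gamma$ outputs 1.

*Proof.* The first $\ell$ matroids have rank $2n$. The last has rank $n$, because $X_\ell\setminus S_\ell$ is independent in it. The total is $m$.

"$\Leftarrow$": Take $I_t=S_{t-1}\cup(X_t\setminus S_t)$ for $t\le\ell$, and $I_{\ell+1}=S_\ell$.

"$\Rightarrow$": Since the ranks add up to $m$, every $I_t$ is a basis. Put $A_t=I_{t+1}\cap X_t$. Then $I_t=A_{t-1}\cup(X_t\setminus A_t)$ for $1\le t\le\ell$, and $I_{\ell+1}=A_\ell$. So the union of the sets $A_t$ is an acceptable outcome of volume $n$. By Claim 2, $\Gamma$ outputs 1. ∎

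Consider a school choice market with $m$ students. Each school has a capacity and a maximum quota for one type of student. It admits applicants greedily in priority order, subject to these two limits. A matching is *stable* if every student is at a school she lists or is unmatched, every school would keep all its students, and no student prefers a school that would choose her from among its current students and her.

**Theorem 3.** Suppose that the schools' admission rules are given by shallow circuits. Then it is $\mathsf P$-complete to decide whether a stable matching assigns every student. This holds even if all schools share one priority order and each student lists at most two schools.

*Proof.* The admission rules are regular. So Deferred Acceptance finds a stable matching, and all stable matchings assign the same students (Hatfield and Milgrom, 2005). Hence the problem is in $\mathsf P$.

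Let the students be the elements of $X$. School $t$, for $1\le t\le\ell+1$, admits the greedy basis of its applicants in $M_t$. The common priority order ranks $X_0$ first, then $X_1$, and so on. Students in $X_0$ list only school 1. For $t\ge1$, students in $X_t$ list school $t$ and then school $t+1$. Claim 1 supplies the circuits.

If $\Gamma$ outputs 0, then no matching assigns every student, by Lemma 3.

Suppose that $\Gamma$ outputs 1, and run Deferred Acceptance school by school. By induction, school $t\le\ell$ receives $n$ applicants from $X_{t-1}$, together with all of $X_t$. The former have higher priority and form an independent set, so all of them are admitted. Since $X_t$ is a basis, the school fills all $2n$ seats. It therefore rejects exactly $n$ students, all from $X_t$, and these apply to school $t+1$. The last school has capacity and quota $n$, so it admits all its applicants. Every student is assigned. ∎

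### 3.3 Competitive equilibrium

We now allow transfers. Buyers have quasilinear utility over a set $X$ of indivisible goods. A *competitive equilibrium* consists of nonnegative prices and an allocation such that each buyer receives a utility-maximizing bundle and unsold goods are free. Matroid rank functions are gross substitutes valuations. For such valuations, an equilibrium exists and maximizes welfare (Kelso and Crawford, 1982; Gul and Stacchetti, 1999).

**Theorem 4.** The following problems are $\mathsf P$-complete when the set functions involved are given by shallow circuits.

1. Given two buyers whose valuations are matroid rank functions, decide whether equilibrium welfare is at least $k$.
2. Given the rank functions of two matroids, decide whether they have a common basis.
3. Given a submodular function with marginal values in $\{-1,0,1\}$, decide whether it is nonnegative.

Moreover, unless $\mathsf P=\mathsf{NC}$, no $\mathsf{NC}$ algorithm finds equilibrium prices in the first problem.

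*Proof.* The three problems are in $\mathsf P$ (Edmonds, 1970; Grötschel, Lovász, and Schrijver, 1981).

The matroids $M_t$ with $t$ odd have disjoint ground sets, and so do those with $t$ even. Let $N_1$ and $N_2$ be the two direct sums, extended to $X$ by loops. Let $v_1$ and $v_2$ be their rank functions. These have shallow circuits, by Claim 1. So does the rank function $|W|-v_2(X)+v_2(X\setminus W)$ of the dual matroid $N_2^*$.

By Lemma 3, $\Gamma$ outputs 1 if and only if $X$ can be split into an independent set of $N_1$ and an independent set of $N_2$. This is equivalent to each of the following statements.

1. The maximum welfare of buyers with valuations $v_1$ and $v_2$ is $m$.
2. The matroids $N_1$ and $N_2^*$ have a common basis. Here we use $v_1(X)+v_2(X)=m$.
3. The submodular function $W\mapsto v_1(W)+v_2(W)-|W|$ is nonnegative. This is the matroid partition theorem (Edmonds, 1965).

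For the last assertion, let $\pi$ be a vector of equilibrium prices. Equilibrium welfare equals
$$\pi(X)+\sum_{i=1}^2\max_{W\subseteq X}\big(v_i(W)-\pi(W)\big).$$
The $i$-th maximum is attained by the greedy basis in $N_i$ of the goods priced below 1, listed by increasing price. This basis can be found by sorting and then evaluating ranks in parallel. So the prices determine welfare in $\mathsf{NC}$. ∎

### 3.4 Choice functions as oracles

The consequences of Theorem 2 are conditional on $\mathsf P\ne\mathsf{NC}$. No such assumption is needed for mechanisms that learn preferences only by observing choices.

A *query* presents a set of contracts to a firm and returns the firm's choice. A mechanism asks queries in rounds. It may randomize, and it may compute without limit between rounds. Every version of Deferred Acceptance is a mechanism of this kind.

To pass the exponent $1/3$, we make the public order of the contracts a good predictor of which ones are premium. A query that departs far from this order then loses more premium contracts on average than it can gain by luck.

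**Theorem 5.** Fix a constant $c\ge1$. Suppose that a mechanism asks at most $m^c$ queries per round and, in every acyclic network with regular choice functions, finds a trail-stable outcome with probability at least $1/2$. Then it needs $\Omega(m^{2/5}/\log m)$ rounds for infinitely many $m$.

*Proof.* We reuse some notation with new parameters. Let $b$ be a large integer, and put
$$n=b^3,\qquad\theta=\lceil(5c+16)\,b\ln b\rceil,\qquad\ell=\lfloor n/(64\theta)\rfloor .$$
Divide $[n]=\{1,\dots,n\}$ into $b$ consecutive blocks of size $b^2$. Draw independent random sets $S_0,\dots,S_\ell\subseteq[n]$. Each contains a uniformly random subset of size $b(b-i)$ from block $i$, independently across blocks. All of them have size $\sigma=b^2(b-1)/2\ge3n/8$.

**The network.** The firms $f_0,\dots,f_{\ell+1}$ again form a line. We take $X_0=S_0$, and $X_t$ is a copy of $[n]$ for $1\le t\le\ell$. Thus $m=\Theta(b^5/\log b)$ and $\ell=\Omega(m^{2/5}/\log m)$. The terminal firms accept every contract.

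For $Y\subseteq X_{t-1}$, form the list that consists of $S_t$ and the first $|Y\setminus S_{t-1}|+\theta$ elements of $[n]\setminus S_t$, or all of them if there are fewer. This list has at least $|Y|$ elements. Let $g_t(Y)$ be the set of its $|Y|$ smallest elements. When offered $(Y,Z)$, firm $f_t$ buys all of $Y$ and sells $g_t(Y)\cap Z$.

Adding an element to $Y$ adds at most one element to the list, and raises the number of selected elements by one. So $g_t$ is monotone. Together with $|g_t(Y)|=|Y|$, this shows that the choice functions are regular.

Every firm accepts all upstream contracts. So an unsigned contract that its seller would choose is a locally blocking trail. A trail-stable outcome must therefore have $A_0=S_0$ and $A_t=g_t(A_{t-1})$. In particular,
$$|A_\ell|=\sigma\quad\text{and}\quad|A_\ell\setminus S_\ell|\le\ell\theta\le n/64.\tag{3.5}$$

We use the following bound of Hoeffding (1963), which also holds for sampling without replacement. For a fixed set $D$ of $d$ elements, $|D\cap S_t|$ deviates from its mean by $\lambda$ or more, in a given direction, with probability at most $e^{-2\lambda^2/d}$.

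**Claim 3.** Fix $t\ge2$ and $Y\subseteq[n]$. Let $r=|Y|$ and $R=[r]$. Then $g_t(Y)=R$ with probability at least $1-4e^{-\theta/b}$.

We have $g_t(Y)=R$ whenever $|R\setminus S_t|\le|Y\setminus S_{t-1}|+\theta$. This condition is equivalent to
$$\big(|Y\cap S_{t-1}|-|R\cap S_{t-1}|\big)+\big(|R\cap S_{t-1}|-|R\cap S_t|\big)\le\theta .$$
We bound each bracket by $\theta/2$, using $\theta\ge16b$.

In the second bracket, the two terms have the same mean, and only the incomplete block of $R$ contributes randomness. Each term deviates unfavourably by $\theta/4$ with probability at most $e^{-\theta^2/(8b^2)}\le e^{-\theta/b}$.

For the first bracket, let $D^+=Y\setminus R$ and $D^-=R\setminus Y$. Both have the same size $d$, and we may assume that $d>0$. The bracket equals $|D^+\cap S_{t-1}|-|D^-\cap S_{t-1}|$. Its mean is $-\mu$ for some $\mu\ge0$.

Pair the $j$-th smallest element of $D^+$ with the $j$-th largest element of $D^-$. These elements differ by at least $2j-1$, so their block numbers differ by at least $(2j-1)/b^2-1$. Summing over $j$ gives $\mu\ge(d^2/b^2-d)/b$.

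Put $\lambda=\theta/4+\mu/2$. There are two cases.

- If $d\le2b^2$, then $2\lambda^2/d\ge\theta^2/(16b^2)\ge\theta/b$.
- If $d>2b^2$, then $\mu\ge d/b$. Since $\lambda^2\ge\theta\mu/2$, we again get $2\lambda^2/d\ge\theta/b$.

So, except with probability $2e^{-\theta/b}$, the first bracket is at most $-\mu+2\lambda=\theta/2$. This proves Claim 3.

Now suppose that the mechanism uses fewer than $\ell$ rounds, and fix its random choices. Consider a simulated run. In round $s$, the firms $f_t$ with $t\le s$ answer truthfully, while the later intermediaries answer as if $g_t(Y)=[\,|Y|\,]$.

The queries in round $s$ of the simulation depend only on $S_0,\dots,S_{s-1}$. They are therefore independent of $S_{t-1}$ and $S_t$ for every $t>s$. By Claim 3, the simulation differs from the real run with probability at most $4\ell m^ce^{-\theta/b}$. This is $o(1)$, because $\ell\le b^2$ and $m\le b^5$.

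The output of the simulation is independent of $S_\ell$. Let $W$ be its last layer, and assume that $|W|=\sigma$, since otherwise (3.5) fails. At least $n/8$ elements of $W$ lie in blocks $i\ge b/4$, and each of these is outside $S_\ell$ with probability at least $1/4$. So $|W\setminus S_\ell|$ has mean at least $n/32$. By Hoeffding's bound, $W$ satisfies (3.5) with probability $o(1)$.

The mechanism thus succeeds with probability $o(1)$ on a random network, and hence on some fixed network. This is a contradiction. ∎

## 4 Open question

Our reduction depends on the compact representation of preferences. Each firm can compute its own choices quickly, but the circuit that does so does not display its premium contracts. If these contracts were listed, the matroids of Section 3.1.2 would have explicit linear representations. The corresponding instances in Theorem 4 could then be solved in randomized $\mathsf{NC}$.

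The reduction also needs firms with many contracts, because a firm must be offered enough of a codeword to decode it. This leaves the following question.

**Question 1.** Suppose that choice functions are regular and that each firm is party to a bounded number of contracts, so that its choice function can be written out as a table. Is it still $\mathsf P$-complete to find a trail-stable outcome?

This case includes the comparator circuits of Mayr and Subramanian (1992). A fast parallel algorithm for it would therefore also solve the marriage problem.

## 5 Conclusion

Trail stability avoids the $\mathsf{NP}$-hardness of stability, but unless $\mathsf P=\mathsf{NC}$ it cannot be reached in polylogarithmic parallel time. This remains true in supply chains whose firms conserve quantities, face a single quota, and make their own choices quickly. The same obstacle appears in school choice and in competitive equilibrium with gross substitutes. Weakening the solution concept does not remove it, since it already arises in arranging a small fraction of the stable volume of trade. A market designer who wants rapid clearing must therefore assume more than substitutability and the laws of aggregate demand and supply.

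## References

Balkanski, E. and Y. Singer (2020). A lower bound for parallel submodular minimization. *STOC*.

Borodin, A., J. von zur Gathen, and J. Hopcroft (1982). Fast parallel matrix and GCD computations. *Information and Control* 52.

Chakrabarty, D., Y. Chen, and S. Khanna (2021). A polynomial lower bound on the number of rounds for parallel submodular function minimization and matroid intersection. arXiv:2111.07474.

Chatterjee, A., S. Ghosh, R. Gurjar, R. Raj, and T. Thierauf (2026). Bipartite matching is in NC. Preprint. See also S. Kopparty and S. Saraf, arXiv:2607.15554.

Cook, S. A., Y. Filmus, and D. T. M. Lê (2014). The complexity of the comparator circuit value problem. *ACM Transactions on Computation Theory* 6.

Dobzinski, S. and J. Vondrák (2012). From query complexity to computational complexity. *STOC*.

Edmonds, J. (1965). Minimum partition of a matroid into independent subsets. *Journal of Research of the National Bureau of Standards* 69B.

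Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*.

Feder, T., N. Megiddo, and S. A. Plotkin (2000). A sublinear parallel algorithm for stable matching. *Theoretical Computer Science* 233.

Fleiner, T. (2014). On stable matchings and flows. *Algorithms* 7.

Fleiner, T., Z. Jankó, I. Schlotter, and A. Teytelboym (2018). Complexity of stability in trading networks. arXiv:1805.08758.

Fleiner, T., Z. Jankó, A. Tamura, and A. Teytelboym (2016). Trading networks with bilateral contracts. arXiv:1510.01210.

Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. *American Mathematical Monthly* 69.

Greenlaw, R., H. J. Hoover, and W. L. Ruzzo (1995). *Limits to Parallel Computation: P-Completeness Theory*. Oxford University Press.

Grötschel, M., L. Lovász, and A. Schrijver (1981). The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1.

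Gul, F. and E. Stacchetti (1999). Walrasian equilibrium with gross substitutes. *Journal of Economic Theory* 87.

Hatfield, J. W. and S. D. Kominers (2012). Matching in networks with bilateral contracts. *American Economic Journal: Microeconomics* 4.

Hatfield, J. W. and P. R. Milgrom (2005). Matching with contracts. *American Economic Review* 95.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58.

Kelso, A. S. and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. *Econometrica* 50.

Ladner, R. E. (1975). The circuit value problem is log space complete for P. *SIGACT News* 7.

Mayr, E. W. and A. Subramanian (1992). The complexity of circuit value and network stability. *Journal of Computer and System Sciences* 44.

Mulmuley, K. (1987). A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. *Combinatorica* 7.

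Narayanan, H., H. Saran, and V. V. Vazirani (1994). Randomized parallel algorithms for matroid union and intersection, with applications to arborescences and edge-disjoint spanning trees. *SIAM Journal on Computing* 23.

Ostrovsky, M. (2008). Stability in supply chain networks. *American Economic Review* 98.

Papadimitriou, C. H. (2007). The complexity of finding Nash equilibria. In *Algorithmic Game Theory*. Cambridge University Press.

Subramanian, A. (1994). A new approach to stable matching problems. *SIAM Journal on Computing* 23.

Sudan, M. (1997). Decoding of Reed Solomon codes beyond the error-correction bound. *Journal of Complexity* 13.
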